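\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cost}{\mathrm{cost}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof That Equal Shares\\ Satisfies Strong EJR+ up to One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider participatory budgeting with arbitrary costs and additive utilities.
Skowron recently introduced the proportionality axiom of strong EJR+ up-to-one
and proved that the Method of Equal Shares satisfies it. We give a short, direct
proof of this theorem. It follows the remaining candidate that offers a given
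group the best value for money, and stops when a member of the group cannot pay
her part of that candidate. No inductive invariant or case distinction is
needed. The same argument shows that Equal Shares has a strictly stronger
property. We also shorten the proof that strong EJR+ implies extended justified
representation.
\end{abstract}

\section{Introduction}

In participatory budgeting, voters decide which of several costly candidates to
fund from a common budget. A rule is called proportional if the influence of
every group of voters is in line with its size. A standard way to make this
precise is extended justified representation (EJR)~\cite{aziz}, which protects
groups with cohesive preferences. The Method of Equal
Shares~\cite{peters-skowron,pps} satisfies EJR up to one candidate for all
additive utilities~\cite{pps}.

Brill and Peters~\cite{brill-peters} removed the cohesiveness requirement for
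approval ballots and obtained the axiom of EJR+. Skowron~\cite{skowron} extended
it to additive utilities. His strong EJR+ up-to-one can be checked in polynomial
time and is more demanding than EJR+ even in approval committee elections. The
central result about this axiom is that Equal Shares satisfies
it~\cite[Theorem~3]{skowron}, so that it can be met in every election.
Baychkov~\cite{baychkov} has since used this guarantee when comparing Equal
Shares with a variant of Proportional Approval Voting.

The only earlier proof that we know of is the original one. It assumes a
violation and establishes a bound on payments by induction over the rounds. It
needs three affordability checks: one for the unelected candidate in each round,
one for the purchased candidate in a separate case, and one after the rule
stops. \emph{We prove the theorem directly, with a single affordability check.}
Our proof covers arbitrary costs, utilities, groups, and tie-breaking, and uses
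nothing but the definition of the rule.

Our approach is to compare each purchase with one moving target. Among the
winners not yet bought and the unelected candidate under consideration, the
target is the one that the group could buy at the lowest price per unit of
utility. The minimum of two prices that appears in the axiom then comes from the
choice of the target, and the voter required by the axiom is the first one who
cannot pay her part of it.

Several ingredients have appeared before. Maly et al.~\cite{maly} and Brill et
al.~\cite{bflmp} analyze Equal Shares for approval ballots by stopping it when a
member of a cohesive group can no longer contribute in full to one of the
group's candidates. Measuring a greedy step against the cost-effectiveness of a
remaining option is familiar from the analysis of set cover~\cite{chvatal}. The
use of a group's own prices to bound its members' payments also underlies
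Skowron's axiom and proof. Our contribution is the choice of the target, which
merges the steps of that proof and gives a stronger conclusion.

\section{Preliminaries}

An \emph{election} consists of a finite set $C$ of candidates, a set
$V=\{v_1,\ldots,v_n\}$ of voters, and a budget $b>0$. Candidate $d$ has a cost
$\cost(d)>0$, and voter $v_i$ has a utility $u_i(d)\geq 0$ for it. Costs and
utilities of sets of candidates are obtained by summation. An outcome
$W\subseteq C$ is \emph{feasible} if $\cost(W)\leq b$. For a group
$S\subseteq V$ we put $u_S(d)=\sum_{v_i\in S}u_i(d)$.

\subsection{The Method of Equal Shares}

The \emph{Method of Equal Shares} (MES) buys candidates one at a time. Voter
$v_i$ holds an amount of money $b_i$, initially $b/n$. A candidate $d$ that has
not been bought is \emph{affordable at rate} $\rho\geq0$ if
\begin{equation}\label{eq:affordable}
    \sum_{v_i\in V}\min\bigl(b_i,\rho\,u_i(d)\bigr)=\cost(d).
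\end{equation}
In each round, MES takes the lowest rate $\rho$ at which some candidate is
affordable, buys such a candidate $d$, and charges every voter $v_i$ the amount
$\min(b_i,\rho\,u_i(d))$. Ties may be broken in any way. When nothing is
affordable, MES returns the candidates it has bought. This outcome is feasible,
because the voters pay for it in full.

\subsection{Group Rates}

The \emph{group rate} of a candidate $d$ for a group $S$ is
\[
    r(d)=\frac{\cost(d)}{u_S(d)},
\]
with $r(d)=\infty$ if $u_S(d)=0$. The group will always be clear from the
context. If $S$ paid for $d$ alone and split the cost in proportion to
utilities, then each $v_i\in S$ would pay $r(d)u_i(d)$.

\section{Strong EJR+ and the Method of Equal Shares}

We first state the axiom in terms of group rates.

\begin{definition}[Strong EJR+ {\cite[Definition~4]{skowron}}]\label{def:strong}
An outcome $W$ satisfies \emph{strong EJR+ up-to-one} if, whenever
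$c\in C\setminus W$ and $S\subseteq V$ have $u_S(c)>0$, some $v_i\in S$
satisfies
\begin{equation}\label{eq:axiom}
    \sum_{d\in W\cup\{c\}}u_i(d)\min\bigl(r(d),r(c)\bigr)>\frac bn .
\end{equation}
The exact variant, \emph{strong EJR+}, is obtained by summing only over
$d\in W$ and replacing $>$ with $\geq$. \hfill$\lrcorner$
\end{definition}

The original definition leaves out the candidates with $u_S(d)=0$. Their terms
in \eqref{eq:axiom} are zero, so the two formulations agree.

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
Every outcome of MES satisfies strong EJR+ up-to-one.
\end{theorem}

\begin{proof}
Let $W$ be an outcome of MES, and fix $c\notin W$ and $S$ with $u_S(c)>0$. At
each moment of the execution, let the \emph{target} $x$ be a member of
$W\cup\{c\}$ that has not yet been bought and has the lowest group rate among
these. Since $c$ is never bought, the target exists and
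$r(x)\leq r(c)<\infty$.

As long as $b_i\geq r(x)u_i(x)$ for all $v_i\in S$, MES makes another purchase,
at a rate of at most $r(x)$. Indeed, the left side of \eqref{eq:affordable} for
$x$ rises continuously from $0$ at $\rho=0$ to at least $r(x)u_S(x)=\cost(x)$ at
$\rho=r(x)$. Since MES stops, there is a first moment at which some $v_i\in S$
has $b_i<r(x)u_i(x)$. Fix this voter and this target $x$, and let $P$ be the set
of candidates bought so far.

Just before any $d\in P$ was bought, both $d$ and $x$ were eligible to be the
target, so $d$ was bought at a rate of at most $\min(r(d),r(x))$. Hence
\begin{equation}\label{eq:key}
    \frac bn-\sum_{d\in P}u_i(d)\min\bigl(r(d),r(x)\bigr)
    \;\leq\; b_i\;<\;u_i(x)\,r(x).
\end{equation}
As $x\notin P$, $P\cup\{x\}\subseteq W\cup\{c\}$, and $r(x)\leq r(c)$, this
gives \eqref{eq:axiom}.
\end{proof}

\subsection{From Strong EJR+ to EJR}

Skowron also showed that his axiom implies EJR~\cite[Theorem~2]{skowron}. We keep
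his choice of the unelected candidate, but shorten the calculation by counting
what a voter \emph{saves} on the winners in comparison with that candidate's
rate.

\begin{definition}[EJR~\cite{pps}]
Let $T\subseteq C$ and $\alpha\colon T\to\mathbb{R}_{\geq0}$, and write
$\alpha(T)=\sum_{d\in T}\alpha(d)$. A nonempty group $S$ is
\emph{$(\alpha,T)$-cohesive} if $\cost(T)\leq |S|\,b/n$ and
$u_i(d)\geq\alpha(d)$ for all $v_i\in S$ and $d\in T$. A feasible outcome $W$
satisfies \emph{EJR} if each such group has a member $v_i$ with
$u_i(W)\geq\alpha(T)$. \emph{EJR up to one} also accepts a member with
$u_i(W)+u_i(c)>\alpha(T)$ for some $c\in T\setminus W$. \hfill$\lrcorner$
\end{definition}

\begin{theorem}\label{thm:ejr}
For feasible outcomes, strong EJR+ implies EJR, and strong EJR+ up-to-one
implies EJR up to one.
\end{theorem}

\begin{proof}
Let $S$ be $(\alpha,T)$-cohesive. Delete from $T$ all $d$ with $\alpha(d)=0$;
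then $r(d)\leq\cost(d)/(|S|\alpha(d))$ for every $d\in T$. If $T\subseteq W$,
every member of $S$ has $u_i(W)\geq\alpha(T)$. Otherwise, take
$c\in T\setminus W$ with the lowest group rate and put $w(d)=\min(r(d),r(c))$.
The saving $r(c)-w(d)$ is nonnegative, and it is zero on $T\setminus W$. Thus,
for every $v_i\in S$,
\[
    \sum_{d\in W}u_i(d)\bigl(r(c)-w(d)\bigr)
    \geq\sum_{d\in T}\alpha(d)\bigl(r(c)-w(d)\bigr)
    \geq r(c)\alpha(T)-\frac{\cost(T)}{|S|}
    \geq r(c)\alpha(T)-\frac bn ,
\]
that is,
\[
    r(c)\bigl(u_i(W)-\alpha(T)\bigr)\geq\sum_{d\in W}u_i(d)w(d)-\frac bn .
\]
Strong EJR+ provides a voter for whom the right side is nonnegative, so that
$u_i(W)\geq\alpha(T)$. The up-to-one variant provides a voter for whom it exceeds
$-r(c)u_i(c)$, so that $u_i(W)+u_i(c)>\alpha(T)$.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:ejr} give a short proof of the
result of Peters, Pierczy\'nski, and Skowron~\cite{pps} that MES satisfies EJR
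up to one.

\section{A Stronger Guarantee}

Inequality~\eqref{eq:key} says more than Theorem~\ref{thm:main} needs. The voter
it identifies supports the target, and her rates are capped at $r(x)$, which can
be well below $r(c)$. We record this as a separate property.

\begin{definition}[Anchored EJR+ up-to-one]
An outcome $W$ satisfies \emph{anchored EJR+ up-to-one} if, whenever
$c\in C\setminus W$ and $S\subseteq V$ have $u_S(c)>0$, there are a candidate
$x\in W\cup\{c\}$ with $r(x)\leq r(c)$ and a voter $v_i\in S$ with $u_i(x)>0$
such that
\begin{equation}\label{eq:anchored}
    \sum_{d\in W\cup\{x\}}u_i(d)\min\bigl(r(d),r(x)\bigr)>\frac bn .
\end{equation}
\hfill$\lrcorner$
\end{definition}

The sum in \eqref{eq:anchored} is at most the sum in \eqref{eq:axiom}, so this
property implies strong EJR+ up-to-one.

\begin{corollary}
Every outcome that contains an outcome of MES satisfies anchored EJR+ up-to-one.
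\end{corollary}

\begin{proof}
Let $W$ contain an MES outcome $W_0$, and let $c\notin W$ and $u_S(c)>0$. The
proof of Theorem~\ref{thm:main}, applied to $W_0$, gives $v_i\in S$,
$P\subseteq W$, and $x\in(W\cup\{c\})\setminus P$ that satisfy $r(x)\leq r(c)$
and \eqref{eq:key}. This implies \eqref{eq:anchored}, and $b_i\geq0$ forces
$u_i(x)>0$.
\end{proof}

The two properties differ already in approval committee elections.

\begin{example}[The anchored variant is strictly stronger]\label{ex:strict}
Take three voters, five candidates of unit cost, and $b=4$, so that $b/n=4/3$.
Voters $v_1$ and $v_2$ approve $\{a_1,a_2,c\}$, and $v_3$ approves
$\{a_1,a_2,d_1,d_2\}$. Approved candidates have utility one and the others have
utility zero. Let $W=\{a_1,a_2,d_1,d_2\}$, so that only $c$ is unelected. Up to
exchanging $v_1$ and $v_2$, four groups have $u_S(c)>0$:
\begin{center}
\begin{tabular}{lccccc}
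\toprule
Group $S$ & $r(a_j)$ & $r(c)$ & $r(d_j)$ & Voter & Sum in \eqref{eq:axiom}\\
\midrule
$\{v_1\}$         & $1$   & $1$   & $\infty$ & $v_1$ & $3$\\
$\{v_1,v_2\}$     & $1/2$ & $1/2$ & $\infty$ & $v_1$ & $3/2$\\
$\{v_1,v_3\}$     & $1/2$ & $1$   & $1$      & $v_1$ & $2$\\
$\{v_1,v_2,v_3\}$ & $1/3$ & $1/2$ & $1$      & $v_3$ & $5/3$\\
\bottomrule
\end{tabular}
\end{center}
All four sums exceed $4/3$, so $W$ satisfies strong EJR+ up-to-one.

Now consider \eqref{eq:anchored} for $S=V$. The condition $r(x)\leq r(c)$ leaves
$x\in\{a_1,a_2,c\}$. For $x=a_j$, the sum equals $u_i(W)/3\leq4/3$ for every
voter. For $x=c$, the voter must be $v_1$ or $v_2$, and the sum equals
$2/3+1/2<4/3$. Thus $W$ fails anchored EJR+ up-to-one. \hfill$\lrcorner$
\end{example}

The outcome in Example~\ref{ex:strict} gives both contested seats to one voter
and none to the other two. In contrast, MES buys $a_1$ and $a_2$ at rate $1/3$,
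buys $c$ at rate $1/2$, and stops.

\section{Conclusion}

We have shown that strong EJR+ up-to-one for Equal Shares follows from a single
observation: while a group can pay proportionally for its best remaining
candidate, the rule keeps buying at a rate that is no worse. The first moment at
which the group cannot do so identifies the voter required by the axiom, and
also yields the strictly stronger anchored variant.

Strong EJR+ up-to-one can be verified in polynomial
time~\cite[Theorem~4]{skowron}. We do not know whether the same holds for the
anchored variant, where removing voters from a group can change the set of
admissible candidates $x$.

\begin{thebibliography}{9}

\bibitem{aziz}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem{baychkov}
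A.~Baychkov.
Beyond the limits of welfarism: An affordable proportional approval voting rule.
arXiv:2611.33521, 2026.

\bibitem{bflmp}
M.~Brill, S.~Forster, M.~Lackner, J.~Maly, and J.~Peters.
Proportionality in approval-based participatory budgeting.
In \emph{Proceedings of AAAI}, 2023. arXiv:2302.03672.

\bibitem{brill-peters}
M.~Brill and J.~Peters.
Robust and verifiable proportionality axioms for multiwinner voting.
In \emph{Proceedings of EC}, 2023. arXiv:2302.01989.

\bibitem{chvatal}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem{maly}
J.~Maly, S.~Rey, U.~Endriss, and M.~Lackner.
Fairness in participatory budgeting via equality of resources.
In \emph{Proceedings of AAMAS}, 2023. arXiv:2205.07517.

\bibitem{pps}
D.~Peters, G.~Pierczy\'nski, and P.~Skowron.
Proportional participatory budgeting with additive utilities.
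In \emph{Proceedings of NeurIPS}, 2021. Revised version: arXiv:2008.13276v2.

\bibitem{peters-skowron}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
In \emph{Proceedings of EC}, 2020.

\bibitem{skowron}
P.~Skowron.
Robust proportionality axioms for additive utilities.
arXiv:2610.15516, 2026.

\end{thebibliography}

\end{document}
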